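\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\re}{Re}
\providecommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Pp}{\mathbf{P}^{\perp}}

\begin{document}
\title[Decay from two energy inequalities]{Decay of dissipative equations from two energy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Guo and Wang on the decay of solutions to the compressible Navier-Stokes equations and the hard-sphere Boltzmann equation with data in $H^N\cap\dot H^{-s}$, $0\le s<3/2$. Energy inequalities at the orders $-s$ and $N$ are added with a time weight. One application of Gronwall's lemma then bounds the negative norm and gives the decay of every derivative. The proof needs no induction on the order, no bootstrap in $s$, no dyadic decomposition and no propagation of velocity weights.
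\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of both main theorems of Guo and Wang \cite{GW}, one for the compressible Navier-Stokes equations and one for the Boltzmann equation. In each case the deviation $U$ from equilibrium solves a problem of the form
\[
\partial_tU+\mathfrak LU=\mathfrak N(U),\qquad U|_{t=0}=U_0,\qquad x\in\R^3,
\]
where $\mathfrak L$ damps only some components of $U$ and $\mathfrak N$ is at least quadratic. The theorems say that a small solution whose data lie in $H^N\cap\dot H^{-s}$, $0\le s<3/2$, stays bounded in $\dot H^{-s}$, and that its derivatives of order $\ell$ are $O(t^{-(\ell+s)/2})$ in $L^2$. The $\dot H^{-s}$ norm may be large.

Such rates are usually reached in one of two ways. The older one inserts decay estimates for $e^{-t\mathfrak L}$ in Duhamel's formula; see for example \cite{MN79,UY,DS}. The second is that of \cite{GW}. There an energy inequality is closed at each order, the negative norm is bounded separately, and interpolation leads to a nonlinear differential inequality. The argument is run first for $s\le1/2$, and the resulting decay is used to run it again for $s>1/2$. For the Boltzmann equation the higher orders require a further round of estimates, with a velocity weight. Later versions \cite{SS,XX,Da,LSX} work in Besov spaces and reach rougher data or other collision kernels. They rely on Littlewood-Paley theory and its product estimates.

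Our proof uses only the lowest and the highest order. For the heat equation $\partial_tu=\Delta u$ it amounts to the observation that
\[
\norm{u(t)}_{\dot H^{-s}}^2+(1+\varepsilon t)^{N+s}\norm{u(t)}_{\dot H^N}^2
\]
is nonincreasing when $\varepsilon$ is small. We first put this observation in a form that tolerates nonlinear terms.

\smallskip
\noindent\textbf{Notation 1.} We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, $\hat a$ for the unitary Fourier transform in $x$, and $\Lambda^\sigma$ for the multiplier $|\xi|^\sigma$. The tensor of all derivatives of order $k$ is $\nabla^ka$, so that $\norm{\nabla^ka}=\norm{\Lambda^ka}$. We set
\[
\kappa(\xi)=\frac{|\xi|^2}{1+|\xi|^2},\qquad [a]=\big(\norm{\nabla a}^2+\norm{\nabla^2a}^2\big)^{1/2}.
\]
The constants $c,C$ and those implicit in $\lesssim$, $\simeq$ depend only on $N$ and the physical parameters. Any other dependence is shown by a subscript, and $C_0$ may depend on $s$ and on the data. Differential inequalities in $t$ are understood in integrated form. Given densities $e(t,\xi),d(t,\xi)\ge0$, we put
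\begin{equation}\label{ED}
E_\sigma(t)=\int_{\R^3}|\xi|^{2\sigma}e\,d\xi,\qquad D_\sigma(t)=\int_{\R^3}|\xi|^{2\sigma}d\,d\xi .
\end{equation}

\begin{theorem}\label{two}
Let $s\ge0$, $n\ge1$, and suppose that $d\ge c_0\kappa e$ for some $c_0>0$. For $\sigma=-s$ and $\sigma=n$, assume that $E_\sigma\in C([0,T])$, $D_\sigma\in L^1(0,T)$ and
\begin{equation}\label{hyp}
E_\sigma'+D_\sigma\le gE_\sigma+\tfrac14(D_\sigma+D_n),
\end{equation}
where $0\le g\in L^1(0,T)$. Then for all real $\ell\in[-s,n]$ and $t\le T$,
\begin{equation}\label{concl}
(1+t)^{\ell+s}E_\ell(t)+\int_0^t(1+\tau)^{\ell+s}D_\ell\,d\tau
\le C_{n,s,c_0}\exp\Big(\int_0^tg\,d\tau\Big)\big(E_{-s}(0)+E_n(0)\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $\theta=1+\varepsilon t$ with $\varepsilon=c_0/(16(n+s))$, and let
\[
w=|\xi|^{-2s}+\theta^{n+s}|\xi|^{2n}.
\]
The inequality $y^{\ell+s}\le1+y^{n+s}$ with $y=\theta|\xi|^2$ gives
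\begin{equation}\label{weight}
\theta^{\ell+s}|\xi|^{2\ell}\le w\qquad\text{for }-s\le\ell\le n.
\end{equation}
By the cases $\ell=n-1$ and $\ell=n$,
\[
\partial_tw=\varepsilon(n+s)\,\kappa\,\theta^{n+s-1}\big(|\xi|^{2n-2}+|\xi|^{2n}\big)\le\tfrac18c_0\kappa w,
\]
so $e\,\partial_tw\le\frac18wd$. Adding \eqref{hyp} for $\sigma=-s$ to $\theta^{n+s}$ times \eqref{hyp} for $\sigma=n$, we get
\[
\frac{d}{dt}\int we\,d\xi+\int wd\,d\xi\le g\int we\,d\xi+\Big(\frac34+\frac18\Big)\int wd\,d\xi .
\]
Gronwall's lemma and \eqref{weight} yield \eqref{concl}.
\end{proof}

\begin{Remark}
For the heat equation, $e=|\hat u|^2$, $d=2|\xi|^2|\hat u|^2$ and $g=0$. For the two nonlinear problems, $e$ is equivalent to $|\hat U|^2$ at each frequency, and $g$ is bounded by the dissipation in the basic energy estimate. Thus $g$ is known to be integrable before any decay has been proved. A nonlinear term need not be absorbed by the dissipation, since it may be placed in $gE_\sigma$. This removes the adjustment of interpolation exponents and the velocity weights of \cite{GW}. The same bound holds at the order $-s$ for all $s<3/2$, provided that $D_{-s}$ is kept and used. This removes the threshold $s=1/2$.
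\end{Remark}

\begin{Remark}
The ingredients are known, and our contribution is the reduction of both theorems to \eqref{hyp}. The use of $\dot H^{-s}$ with the Hardy-Littlewood-Sobolev inequality comes from \cite{GW}. Lyapunov functionals at fixed frequency, with rate $\kappa$, go back to Kawashima \cite{K83,K90}. Negative Besov norms are propagated by a Gronwall argument in \cite{XX}. Giving each derivative its own power of $t$ is the device of \cite{M,BT}, and it is related to Fourier splitting \cite{Sch}. The closest relative of $w$ that we know is the time-dependent Fourier multiplier of Bedrossian, Coti Zelati and Dolce \cite{BCD}, who treat the non-cutoff Boltzmann equation with data small in weighted $L^2$ and $L^2_vL^1_x$ spaces.
\end{Remark}

Section \ref{s2} states the results. Section \ref{s3} treats the Navier-Stokes equations and Section \ref{s4} the Boltzmann equation. The Appendix proves three elementary product estimates and states the classical facts that we quote. No result of \cite{GW} is used.

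\section{Main results}\label{s2}

\subsection{Main results for compressible Navier-Stokes equations}

The density $\rho$ and velocity $u$ of a barotropic viscous fluid satisfy
\[
\partial_t\rho+\diverge(\rho u)=0,\qquad
\partial_t(\rho u)+\diverge(\rho u\otimes u)+\nabla p(\rho)=\mathcal Au,
\]
where $\mathcal A=\mu\Delta+(\mu+\lambda)\nabla\diverge$, $\mu>0$ and $\lambda+\frac23\mu\ge0$. The pressure is smooth near a constant $\bar\rho>0$, and $p'(\bar\rho)>0$. Multiplying $\rho$, $u$ and $t$ by constants, we may assume that $\bar\rho=p'(\bar\rho)=1$; this affects only the constants in the theorem below. Then $U=(\varrho,u)$, with $\varrho=\rho-1$, solves
\begin{equation}\label{NS}
\partial_t\varrho+\diverge u=S_1,\qquad \partial_tu-\mathcal Au+\nabla\varrho=S_2,\qquad U|_{t=0}=U_0,
\end{equation}
where $S=(S_1,S_2)$ is given by
\begin{equation}\label{S}
S_1=-\varrho\diverge u-u\cdot\nabla\varrho,\qquad
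S_2=-u\cdot\nabla u-\frac{\varrho}{1+\varrho}\mathcal Au-\Big(\frac{p'(1+\varrho)}{1+\varrho}-1\Big)\nabla\varrho .
\end{equation}

Matsumura and Nishida constructed small global solutions \cite{MN80} and found their decay for integrable data \cite{MN79}. Matsumura \cite{M} obtained rates for data in $H^3$ alone. For a recent treatment with a potential force, using dyadic energy functionals, see \cite{NWZ}. We prove the following form of the theorem of Guo and Wang.

\begin{theorem}\label{thNS}
Let $N\ge3$ be an integer. There is $\delta_0>0$ with the following property. If $U_0\in H^N$ and $\norm{U_0}_{H^3}\le\delta_0$, then \eqref{NS} has a unique global solution with $U\in C([0,\infty);H^N)$ and $u\in L^2_{\rm loc}([0,\infty);H^{N+1})$. For integers $3\le m\le N$ and all $t\ge0$,
\begin{equation}\label{NSen}
\norm{U(t)}_{H^m}^2+\int_0^t\big(\norm{\nabla\varrho}_{H^{m-1}}^2+\norm{\nabla u}_{H^m}^2\big)\,d\tau\le C\norm{U_0}_{H^m}^2 .
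\end{equation}
If also $U_0\in\dot H^{-s}$ with $0\le s<3/2$, then for all real $\ell\in[-s,N]$,
\begin{equation}\label{NSdec}
\norm{\Lambda^\ell U(t)}_{H^{N-\ell}}^2\le C_s\big(\norm{\Lambda^{-s}U_0}^2+\norm{\Lambda^NU_0}^2\big)(1+t)^{-(\ell+s)} .
\end{equation}
\end{theorem}

\begin{Remark}
The case $\ell=-s$ is the uniform bound in $\dot H^{-s}$. The theorem in \cite{GW} assumes smallness in $H^{[N/2]+2}$ and has $\ell\le N-1$, so it is contained in Theorem \ref{thNS}. Neither extension is new. Smallness in $H^3$ is anticipated in a remark of \cite{GW}; see also \cite{W}. The rate for $\ell=N$ is due to Gao, Li and Yao \cite{GLY}, whose proof starts from the theorem and the lemmas of \cite{GW}.
\end{Remark}

The equations \eqref{NS} damp $\varrho$ only through its coupling with $u$, so $e$ must contain a cross term. Dividing this term by $1+|\xi|^2$ keeps it from mixing different orders. At the top order we regard $S$ as a quasilinear expression in $W=(\varrho,u,\nabla u)$, and every nonlinear term is then controlled by the one quantity $\norm W_{L^\infty}\norm{\nabla^nW}$.

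\subsection{Main results for Boltzmann equation}

Let $F(t,x,v)$ solve the hard-sphere Boltzmann equation $\partial_tF+v\cdot\nabla_xF=Q(F,F)$. In this context $\mu(v)=e^{-|v|^2/2}$. Writing $F=\mu+\sqrt\mu f$ gives
\begin{equation}\label{B}
\partial_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where $L\phi=-\Gamma(\sqrt\mu,\phi)-\Gamma(\phi,\sqrt\mu)$ and
\[
\Gamma(\phi_1,\phi_2)(v)=\int_{\R^3}\int_{\mathbb S^2}|(u-v)\cdot\omega|\sqrt{\mu(u)}\,\{\phi_1(v')\phi_2(u')-\phi_1(v)\phi_2(u)\}\,d\omega\,du,
\]
with $v'=v-((v-u)\cdot\omega)\omega$ and $u'=u+((v-u)\cdot\omega)\omega$. Let $\PP$ be the orthogonal projection of $L^2_v$ onto
\[
\mathcal N=\ker L=\operatorname{span}\{\sqrt\mu,\ v\sqrt\mu,\ |v|^2\sqrt\mu\}.
\]
The microscopic part of $f$ is $\Pp f=\{\mathbf I-\PP\}f$.

\smallskip
\noindent\textbf{Notation 2.} The inner product and norm of the complex space $L^2_v$ are $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$. The collision frequency is $\nu(v)=\int|v-u|\mu(u)\,du\simeq1+|v|$, and $|\phi|_\nu=|\nu^{1/2}\phi|_2$. For functions of $(x,v)$, $\norm\cdot$ is the norm of $L^2_{x,v}$, $\norm f_\nu=\norm{\nu^{1/2}f}$, and $H^N$ stands for $L^2_vH^N_x$. All derivatives are taken in $x$.

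\begin{theorem}\label{thB}
Let $N\ge2$ be an integer. There is $\delta_0>0$ with the following property. If $\norm{f_0}_{H^N}\le\delta_0$, then \eqref{B} has a unique global solution with $f\in C([0,\infty);H^N)$ and $\nu^{1/2}f\in L^2_{\rm loc}([0,\infty);H^N)$. For all $t\ge0$,
\begin{equation}\label{Ben}
\norm{f(t)}_{H^N}^2+\int_0^t\Big(\norm{\Pp f}_\nu^2+\sum_{1\le k\le N}\norm{\nabla^kf}_\nu^2\Big)\,d\tau\le C\norm{f_0}_{H^N}^2 .
\end{equation}
If also $f_0\in L^2_v\dot H^{-s}_x$ with $0\le s<3/2$, then for real $\ell$,
\begin{align}
\norm{\Lambda^\ell f(t)}_{H^{N-\ell}}^2&\le C_0(1+t)^{-(\ell+s)},&&-s\le\ell\le N,\label{Bdec}\\
\norm{\Lambda^\ell\Pp f(t)}^2&\le C_0(1+t)^{-(\ell+1+s)},&&-s\le\ell\le N-1.\label{Bmic}
\end{align}
\end{theorem}

\begin{Remark}
Again $\ell=-s$ gives the bound on the negative norm. The theorem in \cite{GW} has $N\ge3$, with $\ell\le N-1$ in \eqref{Bdec} and $\ell\le N-2$ in \eqref{Bmic}. It also requires $\norm{f_0}_\nu$ to be small, except when $\ell\le1$ in \eqref{Bdec} or $\ell=0$ in \eqref{Bmic}. Theorem \ref{thB} therefore contains all of its assertions.
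\end{Remark}

Since \eqref{B} is semilinear, the proof rests on one linear inequality at fixed frequency and one product estimate for scalar functions. Together they give existence by contraction, and they give \eqref{hyp} at both orders by the same computation.

The energy method for \eqref{B} in the whole space originates in \cite{G04,LYY}. The dissipation of $\PP f$ is recovered through moment equations in \cite{K90,G06,DS}. Lemma \ref{Blin} is a compact version of that argument, written with an operator of the kind used in \cite{DMS}. Estimating the collision term by a convolution in $\xi$ follows \cite{DLSS}. Decay from negative Besov norms is proved in \cite{SS} without angular cutoff and in \cite{LSX} at critical regularity. For the microscopic part in the case of soft potentials, see \cite{LWYZ}.

\section{Compressible Navier-Stokes equations}\label{s3}

\subsection{Energy estimates}

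Let $U$ solve \eqref{NS} on $[0,T]$, with the regularity stated in Theorem \ref{thNS}, and suppose that
\begin{equation}\label{apriori}
\sup_{0\le t\le T}\norm{U(t)}_{H^3}\le\delta .
\end{equation}
Here $\delta\le1$ is a small constant, independent of $T$ and $s$. In \eqref{ED} we take
\[
e=|\hat U|^2+\frac{\beta}{1+|\xi|^2}\re\big(i\xi\hat\varrho\cdot\overline{\hat u}\big),\qquad
d=\frac\beta2\kappa|\hat\varrho|^2+\mu|\xi|^2|\hat u|^2 .
\]

\begin{lemma}\label{NSlin}
For a suitable constant $\beta\in(0,1]$ we have $e\simeq|\hat U|^2$, $d\gtrsim\kappa e$, and
\begin{equation}\label{NSmode}
\partial_te+d\le2\re\big(\hat S\cdot\overline{\hat U}\big)+\frac{|\xi|}{1+|\xi|^2}|\hat S||\hat U| .
\end{equation}
\end{lemma}

\begin{proof}
The first two claims hold for each $\beta\in(0,1]$. Since $\mu+\lambda>0$, the Fourier transform of \eqref{NS} gives
\[
\partial_t|\hat U|^2+2\mu|\xi|^2|\hat u|^2\le2\re\big(\hat S\cdot\overline{\hat U}\big)
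\]
and
\begin{align*}
\partial_t\re\big(i\xi\hat\varrho\cdot\overline{\hat u}\big)
&\le-|\xi|^2|\hat\varrho|^2+|\xi\cdot\hat u|^2+C|\xi|^3|\hat\varrho||\hat u|+|\xi||\hat S||\hat U|\\
&\le-\tfrac12|\xi|^2|\hat\varrho|^2+C_1(1+|\xi|^2)|\xi|^2|\hat u|^2+|\xi||\hat S||\hat U| .
\end{align*}
It suffices to take $C_1\beta\le\mu$.
\end{proof}

We now verify \eqref{hyp} at the top order.

\begin{lemma}\label{NStop}
For integers $3\le n\le N$,
\[
E_n'+D_n\le C\norm{\nabla U}_{H^2}^2E_n+\tfrac14D_n .
\]
\end{lemma}

\begin{proof}
Let $W=(\varrho,u,\nabla u)$ and $M=\norm W_{L^\infty}\norm{\nabla^nW}$. By \eqref{agmon}, $\norm W_{L^\infty}\lesssim\norm{\nabla U}_{H^2}\lesssim\delta$. Also $\norm{\nabla^nW}^2\lesssim E_n+D_n$. Hence
\[
M\lesssim\norm{\nabla U}_{H^2}\sqrt{E_n}+\delta\sqrt{D_n},
\]
and by Young's inequality it is enough to prove
\begin{equation}\label{goal}
E_n'+D_n\le CM\sqrt{D_n}.
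\end{equation}

Write $\varrho=\varrho^L+\varrho^H$, where $\varrho^H$ carries the frequencies $|\xi|>1$, and put $z=\nabla^n\varrho^H$. Then $\norm z\lesssim\sqrt{D_n}$ and $\norm z\le\norm{\nabla^nW}$. By the definition of $d$,
\[
|\hat u|+\mathbf 1_{|\xi|\le1}|\hat\varrho|+\frac{|\xi|}{1+|\xi|^2}|\hat U|\lesssim\frac{\sqrt d}{|\xi|}.
\]
So integrating \eqref{NSmode} against $|\xi|^{2n}$ gives
\begin{equation}\label{top1}
E_n'+D_n\le C\norm{\nabla^{n-1}S}\sqrt{D_n}+2(\nabla^nS_1,z).
\end{equation}

By \eqref{S}, each component of $S$ is a sum of terms $A(\varrho)W_i\partial_kW_j$ with $A$ smooth near $0$. Each term of $\nabla^{n-1}S$ is thus a bounded function times a product of at least two factors $\partial^\alpha W$, of total order $n$. Lemma \ref{moser} gives $\norm{\nabla^{n-1}S}\lesssim M$.

For the last term of \eqref{top1}, write $\nabla^nS_1=-u\cdot\nabla z-R$, where
\[
R=\nabla^n(\varrho\diverge u)+\big\{\nabla^n(u\cdot\nabla\varrho)-u\cdot\nabla\nabla^n\varrho\big\}+u\cdot\nabla\nabla^n\varrho^L .
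\]
In the first two terms $u$ is always differentiated. As $\nabla u$ is part of $W$, they are sums of products $\nabla^kW\,\nabla^{n-k}W$, and Lemma \ref{moser} applies. In the third term, $\norm{\nabla^{n+1}\varrho^L}\le\norm{\nabla^n\varrho}$. Thus $\norm R\lesssim M$, and an integration by parts gives
\begin{equation}\label{top2}
2(\nabla^nS_1,z)=(z\diverge u,z)-2(R,z)\le CM\norm z\le CM\sqrt{D_n}.
\end{equation}
This proves \eqref{goal}.

When $n=N$ we only know that $z\in L^2$, and the computation is justified by a mollifier $J_\eta$. Include the square of its symbol when integrating \eqref{NSmode}. The pairing becomes $2(J_\eta\nabla^nS_1,J_\eta z)$. By Lemma \ref{classical}(c), it converges boundedly in $t$, as $\eta\to0$, to the second expression in \eqref{top2}.
\end{proof}

\subsection{Energy evolution of negative Sobolev norms}

One estimate covers the whole range of $s$, including $s=0$.

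\begin{lemma}\label{NSneg}
Let $0\le s<3/2$, $U_0\in\dot H^{-s}$ and $3\le n\le N$. Then $E_{-s}\in C([0,T])$, $D_{-s}\in L^1(0,T)$, and
\[
E_{-s}'+D_{-s}\le C_s[U]^2E_{-s}+\tfrac14(D_{-s}+D_n).
\]
\end{lemma}

\begin{proof}
Since $|S|\lesssim|U|(|\nabla U|+|\nabla^2u|)$, \eqref{sob} and H\"older's inequality give
\begin{equation}\label{neg1}
\norm{\Lambda^{-s}S}\le C_s\norm S_{L^{6/(3+2s)}}\le C_s\norm U_{L^{3/s}}[U].
\end{equation}
In particular $\norm{\Lambda^{-s}S}$ is bounded on $[0,T]$. By \eqref{NSmode}, $\partial_te+d\le C|\hat S|\sqrt e$. So $\sqrt e$ is at most $\sqrt{e(0)}+C\int_0^T|\hat S|\,dt$, which lies in $L^2(|\xi|^{-2s}d\xi)$. Hence $E_{-s}$ is continuous by dominated convergence, $D_{-s}$ is integrable, and
\[
E_{-s}'+D_{-s}\le C_s\norm U_{L^{3/s}}[U]\sqrt{E_{-s}} .
\]
Next,
\[
|\xi|^{2-2s}+|\xi|^{4-2s}=\kappa|\xi|^{-2s}(1+|\xi|^2)^2\le4\kappa\big(|\xi|^{-2s}+|\xi|^{2n}\big).
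\]
By \eqref{L3s}, therefore, $\norm U_{L^{3/s}}^2\le C_s(D_{-s}+D_n)$. Young's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thNS}}

\begin{proof}[Proof of existence and \eqref{NSen}]
Take the unique local solution of Lemma \ref{classical}(a). Let $Y_m(T)$ be the supremum over $t\le T$ of the left side of \eqref{NSen}; it is continuous in $T$. Note that
\[
E_0+E_m\simeq\norm U_{H^m}^2,\qquad D_0+D_m\simeq\norm{\nabla\varrho}_{H^{m-1}}^2+\norm{\nabla u}_{H^m}^2 .
\]
Suppose that $Y_3(T)\le\delta^2$. Then \eqref{apriori} holds, so Lemmas \ref{NStop} and \ref{NSneg} give \eqref{hyp} with $s=0$, $n=m$ and $g=C\norm{\nabla U}_{H^2}^2$. Moreover $\int_0^Tg\,dt\le C$. Theorem \ref{two} with $\ell=0$ and $\ell=m$ yields
\[
Y_m(T)\le C_2\norm{U_0}_{H^m}^2,\qquad 3\le m\le N,
\]
with $C_2\ge1$ independent of $T$. Choose $\delta_0$ so that $C_2\delta_0^2\le\delta^2/2$. By the case $m=3$ and continuity, $Y_3\le\delta^2$ as long as the solution exists. By the case $m=N$ and Lemma \ref{classical}(a), it exists for all time.
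\end{proof}

\begin{proof}[Proof of \eqref{NSdec}]
The same two lemmas give \eqref{hyp} for the given $s$, with $n=N$ and $g=C_s\norm{\nabla U}_{H^2}^2$. By \eqref{NSen}, $\int_0^\infty g\,dt\le C_s$. Since $\norm{\Lambda^\ell U}_{H^{N-\ell}}^2\lesssim E_\ell+E_N$, Theorem \ref{two} gives \eqref{NSdec}.
\end{proof}

\section{Boltzmann equation}\label{s4}

\subsection{Energy estimates}

For $0<T\le\infty$, let $X_T$ be the Banach space of functions $f$, continuous in time with values in $H^N$, for which
\[
\norm f_{X_T}^2=\sup_{t\le T}\norm f_{H^N}^2+\int_0^T\big(\norm{\nabla f}_{H^{N-1}}^2+\norm{\nu^{1/2}\Pp f}_{H^N}^2\big)\,dt
\]
is finite. We will use without comment that $|\phi|_\nu\lesssim|\phi|_2+|\Pp\phi|_\nu$. We start with the linear problem
\begin{equation}\label{lin}
\partial_tf+v\cdot\nabla_xf+Lf=h,\qquad f|_{t=0}=f_0,\qquad\text{where }\PP h=0 .
\end{equation}

\begin{lemma}\label{Blin}
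Let $f_0\in H^N$ and $\nu^{-1/2}h\in L^2(0,T;H^N)$. Then \eqref{lin} has a unique solution in $X_T$, and
\begin{equation}\label{linX}
\norm f_{X_T}\lesssim\norm{f_0}_{H^N}+\norm{\nu^{-1/2}h}_{L^2(0,T;H^N)} .
\end{equation}
Moreover, there are quadratic forms $e\simeq|\hat f|_2^2$ and $d\simeq\kappa|\hat f|_2^2+|\Pp\hat f|_\nu^2$ in $\hat f(t,\xi,\cdot)$ such that
\begin{equation}\label{Bmode}
\partial_te+d\le C|\nu^{-1/2}\hat h|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\xi\ne0$ and let $V$ be multiplication by $v\cdot\xi/|\xi|$. The transformed equation is
\begin{equation}\label{hat}
\partial_t\hat f+i|\xi|V\hat f+L\hat f=\hat h .
\end{equation}
By Lemma \ref{coll} and $|v|\lesssim\nu$, Lemma \ref{classical}(b) applies to it with $\mathcal V=L^2(\nu\,dv)$ and $\mathcal H=L^2_v$. So \eqref{hat} has a unique solution for almost every $\xi$. It depends continuously on $\xi$ and the data, and hence is measurable in $\xi$. Put $H=|\nu^{-1/2}\hat h|_2$. From $\PP h=0$ and \eqref{coerc},
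\begin{equation}\label{basic}
\partial_t|\hat f|_2^2+c|\Pp\hat f|_\nu^2\le CH^2 .
\end{equation}

To recover $\PP\hat f$, let $\PP_0$ be the orthogonal projection onto the span of $\sqrt\mu$, and set
\[
B=\Pp V\PP+\alpha V\PP_0,\qquad q(\phi)=\re\langle(VB-BV)\phi,\phi\rangle .
\]
The operator $B$ is a finite sum of maps $\langle\cdot,\zeta\rangle\zeta'$, where $\zeta,\zeta'$ are polynomials times $\sqrt\mu$. So $B$ and $VB-BV$ are bounded on $L^2_v$, uniformly in $\xi$. We claim that for a small constant $\alpha>0$,
\begin{equation}\label{comp}
q(\phi)\ge c|\phi|_2^2-C|\Pp\phi|_2^2 .
\end{equation}
Since $q$ is bounded, Young's inequality reduces the claim to the case $\phi\in\mathcal N$. Write $\phi=\phi_0+\phi_1$ with $\phi_0=\PP_0\phi$. We have $V\phi_0\in\mathcal N$, $\PP_0V\phi_0=0$ and $|V\phi_0|_2=|\phi_0|_2$. Therefore
\begin{align*}
q(\phi)&=|\Pp V\phi_1|_2^2+\alpha\big(|\phi_0|_2^2+\re\langle V\phi_0,V\phi_1\rangle-|\PP_0V\phi_1|_2^2\big)\\
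&\ge|\Pp V\phi_1|_2^2+\tfrac\alpha2|\phi_0|_2^2-C\alpha|\phi_1|_2^2 .
\end{align*}
Suppose that $\phi_1=(p_0+p_1\cdot v+p_2|v|^2)\sqrt\mu$ satisfies $V\phi_1\in\mathcal N$. The cubic term forces $p_2=0$. Then $(v\cdot\xi)(p_1\cdot v)$ is a multiple of $|v|^2$ that vanishes on a plane, so $p_1=0$. Finally $p_0=0$ because $\PP_0\phi_1=0$. By compactness of the unit spheres of $\mathcal N$ and $\R^3$, we conclude that $|\Pp V\phi_1|_2\ge c|\phi_1|_2$. This proves \eqref{comp}.

Let $I=\re\langle iB\hat f,\hat f\rangle$. By Lemma \ref{coll}, $|\nu^{-1/2}L\hat f|_2\lesssim|\Pp\hat f|_\nu$, so \eqref{hat} gives
\[
\partial_tI+|\xi|q(\hat f)\le C\big(|\Pp\hat f|_\nu+H\big)|\hat f|_2 .
\]
Multiply by $|\xi|/(1+|\xi|^2)$, which is at most $\sqrt\kappa$. By \eqref{comp} and Young's inequality,
\[
\partial_t\frac{|\xi|I}{1+|\xi|^2}+c\kappa|\hat f|_2^2\le C\big(|\Pp\hat f|_\nu^2+H^2\big).
\]
Adding $\beta$ times this to \eqref{basic}, with $\beta>0$ small, proves \eqref{Bmode} for $e=|\hat f|_2^2+\beta|\xi|I/(1+|\xi|^2)$. Integrating \eqref{Bmode} in $t$, and in $\xi$ against $1+|\xi|^{2N}$, gives \eqref{linX}. Continuity in $H^N$ follows by dominated convergence.
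\end{proof}

We estimate the collision term through scalar functions. To $f(x,v)$ we associate $a(x)$ and $b(x)$ by
\[
\hat a=|\hat f|_2,\qquad \hat b=|\Pp\hat f|_\nu .
\]
Thus $\norm{\Lambda^\sigma a}=\norm{\Lambda^\sigma f}$ and $\norm{\Lambda^\sigma b}=\norm{\Lambda^\sigma\Pp f}_\nu$ for every $\sigma$.

\begin{lemma}\label{Bbil}
Let $a_j,b_j$ be associated with $f_j\in X_T$, $j=1,2$. For $-3/2<\sigma\le N$,
\begin{equation}\label{major}
\norm{\nu^{-1/2}\Lambda^\sigma\Gamma(f_1,f_2)}\lesssim\norm{\Lambda^\sigma(a_1a_2)}+\norm{\Lambda^\sigma(a_1b_2)}+\norm{\Lambda^\sigma(a_2b_1)} .
\end{equation}
Consequently,
\begin{equation}\label{bilX}
\norm{\nu^{-1/2}\Gamma(f_1,f_2)}_{L^2(0,T;H^N)}\lesssim\norm{f_1}_{X_T}\norm{f_2}_{X_T}.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform of $\Gamma(f_1,f_2)$ is a constant times $\int\Gamma(\hat f_1(\xi-\eta),\hat f_2(\eta))\,d\eta$. By \eqref{gam}, its norm in $L^2(\nu^{-1}dv)$ is at most $C(\hat a_1*\hat a_2+\hat a_1*\hat b_2+\hat a_2*\hat b_1)$. This gives \eqref{major}. For $\sigma=0$ and $\sigma=N$, Lemma \ref{prod} bounds the right side of \eqref{major} by a constant times
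\[
\norm{a_1}_{H^N}\big([a_2]+\norm{b_2}_{H^N}\big)+\norm{a_2}_{H^N}\big([a_1]+\norm{b_1}_{H^N}\big).
\]
In each product, the $X_T$ norms control the first factor in $L^\infty_t$ and the second in $L^2_t$.
\end{proof}

\subsection{Energy evolution of negative and positive Sobolev norms}

In this subsection and the next, $f$ solves \eqref{B} and $\norm f_{X_\infty}\le\delta$, where $\delta$ is a small constant independent of $\sigma$. We use the forms $e,d$ of Lemma \ref{Blin} in \eqref{ED}, and set
\begin{equation}\label{G}
G=[a]^2+[b]^2,\qquad\text{so that}\qquad\int_0^\infty G\,dt\lesssim\delta^2 .
\end{equation}

\begin{lemma}\label{Bsig}
Let $-3/2<\sigma\le N$ and $\Lambda^\sigma f_0\in L^2$. Then $E_\sigma$ is continuous, $D_\sigma$ is locally integrable, and
\[
E_\sigma'+D_\sigma\le C_\sigma GE_\sigma+\tfrac14D_\sigma .
\]
\end{lemma}

\begin{proof}
Apply \eqref{Bmode} with $h=\Gamma(f,f)$. By \eqref{major} and \eqref{crude}, $\norm{\nu^{-1/2}\Lambda^\sigma h}^2$ is locally integrable in $t$. Integrating \eqref{Bmode} against $|\xi|^{2\sigma}$ thus proves the first two claims, and shows that $E_\sigma'+D_\sigma\le C\norm{\nu^{-1/2}\Lambda^\sigma h}^2$. By \eqref{major}, \eqref{tame} and $[a]\lesssim\delta$,
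\begin{equation}\label{source}
\norm{\nu^{-1/2}\Lambda^\sigma h}^2\le C\delta^2\norm{\Lambda^\sigma\Pp f}_\nu^2+C_\sigma GE_\sigma .
\end{equation}
The first term on the right is at most $C\delta^2D_\sigma$, and $\delta$ is small.
\end{proof}

\subsection{Energy evolution of the microscopic part}

As in \cite{GW}, the extra decay of $\Pp f$ comes from a damped equation forced by $\nabla\PP f$.

\begin{lemma}\label{Bmicro}
Let $-3/2<\sigma\le N-1$ and $\Lambda^\sigma f_0\in L^2$. Then
\begin{equation}\label{mic}
\frac d{dt}\norm{\Lambda^\sigma\Pp f}^2+c\norm{\Lambda^\sigma\Pp f}^2\le CE_{\sigma+1}+C_\sigma GE_\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Pair \eqref{hat} with $\Pp\hat f$ and take real parts. Since $\re\langle iV\Pp\hat f,\Pp\hat f\rangle=0$ and $|V\PP\hat f|_2\lesssim|\hat f|_2$, we obtain
\[
\partial_t|\Pp\hat f|_2^2+c|\Pp\hat f|_\nu^2\le C|\xi|^2|\hat f|_2^2+C|\nu^{-1/2}\hat h|_2^2 .
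\]
Integrate against $|\xi|^{2\sigma}$, use \eqref{source}, and absorb the term containing $\delta^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thB}}

\begin{proof}[Proof of existence and \eqref{Ben}]
For $f\in X_T$, let $\Phi f$ be the solution of \eqref{lin} with $h=\Gamma(f,f)$. By \eqref{linX} and \eqref{bilX}, there is $C_3\ge1$, independent of $T\le\infty$, such that
\begin{align*}
\norm{\Phi f}_{X_T}&\le C_3\norm{f_0}_{H^N}+C_3\norm f_{X_T}^2,\\
\norm{\Phi f_1-\Phi f_2}_{X_T}&\le C_3\big(\norm{f_1}_{X_T}+\norm{f_2}_{X_T}\big)\norm{f_1-f_2}_{X_T}.
\end{align*}
Choose $\delta_0$ with $8C_3^2\delta_0\le1$ and $2C_3\delta_0\le\delta$. Then $\Phi$ is a contraction of the closed ball of radius $2C_3\delta_0$ in $X_T$. Its fixed point for $T=\infty$ solves \eqref{B} and satisfies $\norm f_{X_\infty}\le2C_3\norm{f_0}_{H^N}$, which implies \eqref{Ben}.

Let $\tilde f$ be any solution in the stated class. The function $y(T)=\norm{\tilde f}_{X_T}$ is continuous, $y(0+)\le\delta_0$, and $y\le C_3\delta_0+C_3y^2$. So $y$ never reaches $2C_3\delta_0$, and $\tilde f=f$ by the contraction property.
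\end{proof}

\begin{proof}[Proof of \eqref{Bdec}]
Lemma \ref{Bsig} with $\sigma=-s$ and $\sigma=N$ gives \eqref{hyp} with $n=N$ and $g=C_sG$. By \eqref{G} and Theorem \ref{two},
\begin{equation}\label{all}
(1+t)^{\ell+s}E_\ell(t)+\int_0^\infty(1+\tau)^{\ell+s}D_\ell\,d\tau\le C_0,\qquad-s\le\ell\le N .
\end{equation}
Since $\norm{\Lambda^\ell f}_{H^{N-\ell}}^2\lesssim E_\ell+E_N$, this proves \eqref{Bdec}.
\end{proof}

\begin{proof}[Proof of \eqref{Bmic}]
We have $[a]^2\lesssim E_1+E_2$ and $[b]^2\lesssim D_1+D_2$. So \eqref{all} gives $(1+t)G\le C_0+k(t)$, where $k=(1+t)[b]^2$ is integrable on $(0,\infty)$. Let $\sigma\in\{-s,N-1\}$ and $r=\sigma+1+s$. By \eqref{all} again, the right side of \eqref{mic} is at most $C_0(1+t)^{-r}(1+k)$. Hence
\[
\norm{\Lambda^\sigma\Pp f(t)}^2\le C_0e^{-ct}+C_0\int_0^te^{-c(t-\tau)}(1+\tau)^{-r}(1+k(\tau))\,d\tau\le C_0(1+t)^{-r},
\]
where we used $1+t\le(1+\tau)(1+t-\tau)$. This is \eqref{Bmic} at the two endpoints. The other orders follow from \eqref{weight} with $n=N-1$ and $1+t$ in place of $\theta$.
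\end{proof}

\appendix

\section{Analytic tools}

\subsection{Sobolev type inequalities}

For $0\le k<3/2$, the Hardy-Littlewood-Sobolev theorem \cite[Chapter V, Theorem 1]{St} gives
\begin{equation}\label{sob}
\norm a_{L^{6/(3-2k)}}\le C_k\norm{\Lambda^ka},\qquad\norm{\Lambda^{-k}a}\le C_k\norm a_{L^{6/(3+2k)}} .
\end{equation}
Since $(|\xi|^2+|\xi|^4)^{-1}$ is integrable on $\R^3$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{agmon}
\norm a_{L^\infty}\lesssim\norm{\hat a}_{L^1}\lesssim[a].
\end{equation}
From \eqref{sob} with $k=3/2-s$, or from \eqref{agmon} if $s=0$, we get
\begin{equation}\label{L3s}
\norm a_{L^{3/s}}\le C_s\big(\norm{\Lambda^{1-s}a}+\norm{\Lambda^{2-s}a}\big),\qquad0\le s<3/2 .
\end{equation}
The next estimate is the standard one of Moser.

\begin{lemma}\label{moser}
Let $W\in H^n\cap L^\infty$, and let $k_1,\dots,k_j\ge0$ be integers with sum $n\ge1$. Then
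\[
\big\Vert\,|\nabla^{k_1}W|\cdots|\nabla^{k_j}W|\,\big\Vert\le C_n\norm W_{L^\infty}^{j-1}\norm{\nabla^nW}.
\]
\end{lemma}

\begin{proof}
Combine H\"older's inequality with the Gagliardo-Nirenberg inequality \cite{N}
\[
\norm{\nabla^kW}_{L^{2n/k}}\le C_n\norm W_{L^\infty}^{1-k/n}\norm{\nabla^nW}^{k/n},\qquad0\le k\le n.\qedhere
\]
\end{proof}

\subsection{Products in homogeneous Sobolev norms}

The following is a form of the usual product law. Its first constant does not depend on $\sigma$, which is why $\delta_0$ in Theorem \ref{thB} does not depend on $s$.

\begin{lemma}\label{prod}
Let $N\ge2$, $a,b\in H^N(\R^3)$ and $-3/2<\sigma\le N$. Then
\begin{align}
\norm{\Lambda^\sigma(ab)}&\le C[a]\norm{\Lambda^\sigma b}+C_\sigma[b]\norm{\Lambda^\sigma a},\label{tame}\\
\norm{\Lambda^\sigma(ab)}&\le C_\sigma\norm a_{H^N}\norm b_{H^N}.\label{crude}
\end{align}
\end{lemma}

\begin{proof}
For $\sigma\ge0$, both follow from $|\xi|^\sigma\le2^N(|\xi-\eta|^\sigma+|\eta|^\sigma)$, Young's convolution inequality and \eqref{agmon}. For $\sigma<0$, let $k\in(0,3/4)$ be the midpoint of $\sigma$ and $3/2$, and let $r=6/(3-2\sigma)$. Then $2r=6/(3-2k)$, and \eqref{sob} gives
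\[
\norm{\Lambda^\sigma(ab)}\le C_\sigma\norm a_{L^{2r}}\norm b_{L^{2r}}\le C_\sigma\norm{\Lambda^ka}\norm{\Lambda^kb}.
\]
This proves \eqref{crude}. Moreover $\norm{\Lambda^ka}^2\le\norm{\Lambda^\sigma a}\norm{\Lambda^{3/2}a}\le\norm{\Lambda^\sigma a}[a]$, and likewise for $b$. So the right side is at most $C_\sigma\sqrt{xy}\le x+C_\sigma^2y$, with $x=[a]\norm{\Lambda^\sigma b}$ and $y=[b]\norm{\Lambda^\sigma a}$.
\end{proof}

\subsection{Local and linear existence}

We quote three classical facts, none of which concerns large times.

\begin{lemma}\label{classical}
\textup{(a)} \textup{(\cite[Chapter II]{K83}; see also \cite{MN80}.)} Let $N\ge3$ and $U_0\in H^N$, with $\norm{\varrho_0}_{L^\infty}$ below a fixed small constant. Then \eqref{NS} has a unique solution with $U\in C([0,T];H^N)$ and $u\in L^2(0,T;H^{N+1})$, where $T>0$ depends only on an upper bound for $\norm{U_0}_{H^N}$.

\textup{(b)} \textup{(\cite[Chapter 3]{LM}.)} Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be separable Hilbert spaces with dense continuous inclusions. Let $A:\mathcal V\to\mathcal V'$ be bounded, with $\re\langle A\phi,\phi\rangle\ge c|\phi|_{\mathcal V}^2-C|\phi|_{\mathcal H}^2$. For $T<\infty$, $y_0\in\mathcal H$ and $h\in L^2(0,T;\mathcal V')$, the problem $y'+Ay=h$, $y(0)=y_0$ has a unique solution in $L^2(0,T;\mathcal V)\cap C([0,T];\mathcal H)$, and $(|y|_{\mathcal H}^2)'=2\re\langle y',y\rangle$.

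\textup{(c)} \textup{(\cite{F}.)} Let $J_\eta$ be a standard even mollifier, $u\in W^{1,\infty}$ and $z\in L^2$. Then $J_\eta(u\cdot\nabla z)-u\cdot\nabla J_\eta z$ has $L^2$ norm at most $C\norm{\nabla u}_{L^\infty}\norm z$, and tends to $0$ in $L^2$ as $\eta\to0$.
\end{lemma}

\subsection{Boltzmann collision operators}

\begin{lemma}\label{coll}
The operator $L$ is symmetric with kernel $\mathcal N$, we have $\PP\Gamma(\phi,\phi)=0$, and
\begin{equation}\label{coerc}
\langle L\phi,\phi\rangle\ge c|\Pp\phi|_\nu^2 .
\end{equation}
Furthermore,
\begin{equation}\label{gam}
|\nu^{-1/2}\Gamma(\phi_1,\phi_2)|_2\lesssim|\phi_1|_\nu|\phi_2|_2+|\phi_1|_2|\phi_2|_\nu,\qquad|\nu^{-1/2}L\phi|_2\lesssim|\Pp\phi|_\nu .
\end{equation}
\end{lemma}

\begin{proof}
The first sentence collects the classical conservation laws and spectral gap for hard spheres; see \cite[Lemma 3.2]{G06} for \eqref{coerc}. The bound on $\Gamma$ is also known \cite[Lemma 2.7]{UY}, and we include its proof. With $K=|(u-v)\cdot\omega|$, the Cauchy-Schwarz inequality gives
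\[
|\Gamma(\phi_1,\phi_2)(v)|^2\lesssim\nu(v)\iint K\big(|\phi_1(v')\phi_2(u')|^2+|\phi_1(v)\phi_2(u)|^2\big)\,d\omega\,du .
\]
Divide by $\nu(v)$ and integrate in $v$. The map $(u,v)\mapsto(u',v')$ preserves $K\,du\,dv$, and $K\lesssim\nu(u)+\nu(v)$. This proves the first bound in \eqref{gam}. The second follows from it, because $L\phi=-\Gamma(\sqrt\mu,\Pp\phi)-\Gamma(\Pp\phi,\sqrt\mu)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} J. Bedrossian, M. Coti Zelati, M. Dolce, Taylor dispersion and phase mixing in the non-cutoff Boltzmann equation on the whole space, arXiv:2211.05079.

\bibitem{BT} A. Biswas, E. Tadmor, Dissipation vs.\ quadratic nonlinearity: from a priori energy bound to higher-order regularizing effect, arXiv:1307.6724.

\bibitem{Da} R. Danchin, Partially dissipative systems in the critical regularity setting, and strong relaxation limit, arXiv:2209.12734.

\bibitem{DMS} J. Dolbeault, C. Mouhot, C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, Trans. Amer. Math. Soc. 367 (2015), 3807--3828.

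\bibitem{DLSS} R. Duan, S. Liu, S. Sakamoto, R. M. Strain, Global mild solutions of the Landau and non-cutoff Boltzmann equations, Comm. Pure Appl. Math. 74 (2021), 932--1020.

\bibitem{DS} R. Duan, R. M. Strain, Optimal time decay of the Vlasov-Poisson-Boltzmann system in $\R^3$, Arch. Ration. Mech. Anal. 199 (2011), 291--328.

\bibitem{F} K. O. Friedrichs, The identity of weak and strong extensions of differential operators, Trans. Amer. Math. Soc. 55 (1944), 132--151.

\bibitem{GLY} J. Gao, M. Li, Z. Yao, Optimal decay of compressible Navier-Stokes equations with or without potential force, arXiv:2108.02453.

\bibitem{G04} Y. Guo, The Boltzmann equation in the whole space, Indiana Univ. Math. J. 53 (2004), 1081--1094.

\bibitem{G06} Y. Guo, Boltzmann diffusive limit beyond the Navier-Stokes approximation, Comm. Pure Appl. Math. 59 (2006), 626--687.

\bibitem{GW} Y. Guo, Y. Wang, Decay of dissipative equations and negative Sobolev spaces, Comm. Partial Differential Equations 37 (2012), 2165--2208. Our comparisons refer to the preprint arXiv:1111.5660.

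\bibitem{K83} S. Kawashima, Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics, Doctoral thesis, Kyoto University, 1983.

\bibitem{K90} S. Kawashima, The Boltzmann equation and thirteen moments, Japan J. Appl. Math. 7 (1990), 301--320.

\bibitem{LWYZ} Y. Lei, X. Wei, T. Yang, H. Zhao, Optimal time decay of the Boltzmann equation with cutoff soft potentials in the whole space, arXiv:2610.32296.

\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications, Vol. I, Springer, 1972.

\bibitem{LSX} J. Liu, L.-Y. Shou, J. Xu, The Boltzmann equation in the homogeneous critical regularity framework, arXiv:2408.13610.

\bibitem{LYY} T.-P. Liu, T. Yang, S.-H. Yu, Energy method for Boltzmann equation, Phys. D 188 (2004), 178--192.

\bibitem{M} A. Matsumura, An energy method for the equations of motion of compressible viscous and heat-conductive fluids, MRC Technical Summary Report 2194, University of Wisconsin-Madison, 1981.

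\bibitem{MN79} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of compressible viscous and heat-conductive fluids, Proc. Japan Acad. Ser. A 55 (1979), 337--342.

\bibitem{MN80} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980), 67--104.

\bibitem{NWZ} J. Ni, L. Wang, Z. Zhang, Compressible Navier-Stokes equations with a potential force: global well-posedness and optimal time-decay rates for arbitrarily large $L^2$ initial data, arXiv:2608.00465.

\bibitem{N} L. Nirenberg, On elliptic partial differential equations, Ann. Scuola Norm. Sup. Pisa 13 (1959), 115--162.

\bibitem{Sch} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier-Stokes equations, Arch. Ration. Mech. Anal. 88 (1985), 209--222.

\bibitem{SS} V. Sohinger, R. M. Strain, The Boltzmann equation, Besov spaces, and optimal time decay rates in $\R^n_x$, arXiv:1206.0027.

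\bibitem{St} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.

\bibitem{UY} S. Ukai, T. Yang, The Boltzmann equation in the space $L^2\cap L^\infty_\beta$: global and time-periodic solutions, Anal. Appl. 4 (2006), 263--310.

\bibitem{W} Y. Wang, Decay of the Navier-Stokes-Poisson equations, arXiv:1112.4902.

\bibitem{XX} Z. Xin, J. Xu, Optimal decay for the compressible Navier-Stokes equations without additional smallness assumptions, arXiv:1812.11714.

\end{thebibliography}

\end{document}
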